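\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathop{\mathrm{sh}}\nolimits}
\newcommand{\rk}{\mathop{\mathrm{rk}}\nolimits}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
{\Large\bf Minimum Shadows of Families of Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent{\bf Abstract.}
For a family $A$ of partitions of $n$, let $\nabla A$ denote the set of partitions of $n+1$ obtained by adding one cell to a member of $A$. The theorems of Kruskal--Katona and of Macaulay give the smallest shadow of a family of sets or monomials of prescribed size. We solve the corresponding problem for Young's lattice asymptotically. We prove that the minimum of $|\nabla A|$ over families of $a$ partitions of $n$ is $a+(\pi^2/3+o(1))\,a/\log a$ as $a\to\infty$, uniformly in $n$. Lexicographic segments attain this asymptotic value, although they are not always exactly optimal. The proof uses injections that enlarge one part at a time, and it compares the multiplicity of each part with a geometric distribution. The same argument shows that balls are asymptotically optimal for the vertex-isoperimetric problem in the Young graph. It also gives the sharp isoperimetric constants for colored partitions, for multipartite partitions, and for multisets over any graded poset with a least element and power-law growth.

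\section{Introduction}

This paper determines the asymptotic size of the smallest shadow of a family of integer partitions. Recall that Young's lattice is the set of all partitions, ordered by inclusion of Ferrers diagrams. Let $\cP(n)$ be the set of partitions of $n$, and let $p(n)=|\cP(n)|$. The (upper) shadow $\nabla A$ of a family $A\subseteq\cP(n)$ consists of the partitions of $n+1$ whose diagram contains the diagram of a member of $A$. For $n\geq1$ and $1\leq a\leq p(n)$, define
\begin{equation}
\sh(n,a)=\min\{|\nabla A|\colon A\subseteq\cP(n),\ |A|=a\}.
\end{equation}
By the branching rule, this is also the least number of distinct irreducible constituents of a complex representation of $S_{n+1}$ induced from a representation of $S_n$ with $a$ distinct irreducible constituents.

Minimizing the shadow is one of the basic extremal problems for a graded poset, see Engel \cite[Chapter 8]{Engel} and Bezrukov and Leck \cite{BL}. Kruskal \cite{Kruskal} and Katona \cite{Katona} solved it for the Boolean lattice. For monomials it was solved by Macaulay \cite{Macaulay}.

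\begin{thm}[Macaulay]\label{thm-mac}
Among all families of $a$ monomials of degree $n$ in $k$ variables, the $a$ lexicographically largest monomials have the smallest number of monomial multiples of degree $n+1$.
\end{thm}

Clements and Lindstr\"om \cite{CL} extended both results to products of chains. Later analogues include those of Bollob\'as, Brightwell and Morris \cite{BBM} and of Le and R\"omer \cite{LR}.

For Young's lattice, adding a cell to the first row shows that $\sh(n,a)\geq a$. On the other hand, $\nabla\cP(n)=\cP(n+1)$ and $p(n+1)/p(n)\to1$. So the quantity to be found is the excess $\sh(n,a)-a$. We know of no earlier determination of this excess, even of its order of magnitude. Set $c=\pi/\sqrt6$. The formula of Hardy and Ramanujan \cite{HR},
\begin{equation}\label{eq-HR}
p(n)\sim\frac{e^{2c\sqrt n}}{4\sqrt3\,n},
\end{equation}
indicates that a full level which grows by a factor $1+\varepsilon$ has logarithmic size about $2c^2/\varepsilon=\pi^2/(3\varepsilon)$. Our first result says that no essentially smaller family grows so slowly, in whatever level it lies. All logarithms are natural.

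\begin{thm}\label{main-1}
There is an absolute constant $C_0$ with the following property. If $n\geq1$, $0<\varepsilon\leq1/2$, and a nonempty family $A\subseteq\cP(n)$ satisfies $|\nabla A|\leq(1+\varepsilon)|A|$, then
\begin{equation}\label{eq-main-1}
\log|A|\geq\frac{\pi^2}{3\varepsilon}-C_0\,\varepsilon^{-4/5}\log\frac1\varepsilon.
\end{equation}
\end{thm}

Let $\cL(n,a)$ be the family of the $a$ lexicographically largest partitions of $n$. Table \ref{tab-5} shows how the shadow of $\cL(5,a)$ grows with $a$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
$a$ & last member of $\cL(5,a)$ & new members of the shadow & $|\nabla\cL(5,a)|$\\ \hline
1 & $(5)$ & $(6),\ (5,1)$ & 2\\
2 & $(4,1)$ & $(4,2),\ (4,1,1)$ & 4\\
3 & $(3,2)$ & $(3,3),\ (3,2,1)$ & 6\\
4 & $(3,1,1)$ & $(3,1,1,1)$ & 7\\
5 & $(2,2,1)$ & $(2,2,2),\ (2,2,1,1)$ & 9\\
6 & $(2,1,1,1)$ & $(2,1,1,1,1)$ & 10\\
7 & $(1,1,1,1,1)$ & $(1,1,1,1,1,1)$ & 11
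\end{tabular}
\caption{Shadows of the lexicographic segments of $\cP(5)$.}\label{tab-5}
\end{table}

These segments show that the constant in Theorem \ref{main-1} is sharp in every level and for every large cardinality.

\begin{thm}\label{main-2}
As $a\to\infty$, uniformly over all $n$ with $p(n)\geq a$,
\begin{equation}\label{eq-main-2}
\sh(n,a)=a+\left(\frac{\pi^2}{3}+o(1)\right)\frac{a}{\log a},
\end{equation}
and the same formula holds for $|\nabla\cL(n,a)|$.
\end{thm}

The literal analogue of Theorem \ref{thm-mac} is false. There are $20$ partitions of $9$ with at least three rows and at least three columns, and their shadow lies among the $30$ such partitions of $10$, whereas $|\nabla\cL(9,20)|=31$. We do not determine the exact value of $\sh(n,a)$.

The proof of Theorem \ref{main-1} also applies to families spread over many levels, and to more general kinds of partitions. Let $Q$ be a graded poset with a least element $\hat0$ of rank $0$ and with finitely many elements of each rank. A \emph{$Q$-partition} is a finite multiset of elements of $Q\setminus\{\hat0\}$, and its weight is the sum of their ranks. A \emph{step} either adjoins an element of rank $1$, or replaces one copy of an element by an element covering it. When $Q$ is the chain $\N=\{0,1,2,\ldots\}$, a $Q$-partition is an ordinary partition and a step adds one cell.

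For a set $U$ of $Q$-partitions, let $\partial U$ be the set of $Q$-partitions outside $U$ that can be reached from $U$ in one step. Define
\[
F_Q(\varepsilon)=\min\{|U|\colon U\text{ is finite and nonempty},\ |\partial U|\leq\varepsilon|U|\}.
\]

\begin{thm}\label{main-3}
Suppose that the number of $v\in Q$ with $1\leq\rk v\leq u$ is asymptotic to $Cu^\alpha$ as $u\to\infty$, where $C,\alpha>0$. Then, as $\varepsilon\to0$,
\begin{equation}\label{eq-main-3}
\log F_Q(\varepsilon)\sim\frac{C\,\Gamma(\alpha+2)\,\zeta(\alpha+1)}{\varepsilon^{\alpha}}.
\end{equation}
\end{thm}

For example, if $Q$ consists of $r$ infinite chains joined at $\hat0$, we get $r$-colored partitions, and the right side of \eqref{eq-main-3} is $r\pi^2/(3\varepsilon)$. If $Q=\N^d$, we get $d$-partite partitions, and it is $(d+1)\zeta(d+1)/\varepsilon^d$.

Harper \cite{Harper} proved that balls have the smallest vertex boundary in the discrete cube, and Wang and Wang \cite{WW} proved the same for $\N^k$. Theorem \ref{main-3} yields an asymptotic counterpart for the Young graph, that is, the Hasse diagram of Young's lattice.

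\begin{cor}\label{cor-1}
As $a\to\infty$, the least number of outside neighbors of a set of $a$ vertices of the Young graph is $(\pi^2/3+o(1))\,a/\log a$. Balls centered at the empty partition attain this asymptotic value.
\end{cor}

Some ingredients of our argument are known from other settings. Entropy was applied to shadow problems by Chao and Yu \cite{CY}. The geometric distributions that appear below are those of Fristedt's model \cite{Fristedt} of a random partition. Funaki and Sasada \cite{FS} treated an evolving diagram as a system of particles moving between neighboring sites. Averaging over blocks of sites and carrying one particle from block to block are devices from the theory of hydrodynamic limits, see Guo, Papanicolaou and Varadhan \cite{GPV}.

Section 2 contains an entropy inequality for the multiplicity of a single part, from which Theorem \ref{main-1} follows. In Section 3 we estimate the shadows of lexicographic segments and obtain Theorem \ref{main-2}. Theorem \ref{main-3} and Corollary \ref{cor-1} are proved in Section 4.

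\section{Proof of Theorem \ref{main-1}}

We shall bound $\log|A|$ from below by a sum of conditional entropies, one for each part size. Write $H$ for Shannon entropy. We use the chain rule and the fact that conditioning does not increase entropy. For $t>0$, let
\[
h(t)=\frac{t}{e^t-1}-\log(1-e^{-t}),
\]
which is the entropy of the geometric distribution $(1-e^{-t})e^{-tm}$, $m\in\N$. Termwise integration gives
\begin{equation}\label{eq-int}
\int_0^\infty t^{\alpha-1}h(t)\,dt=(\alpha+1)\Gamma(\alpha)\zeta(\alpha+1)\qquad(\alpha>0).
\end{equation}
For $\alpha=1$ the value is $\pi^2/3$.

In terms of multiplicities, enlarging a part from $i$ to $i+1$ moves one unit from coordinate $i$ to coordinate $i+1$. We state the main inequality in this language. Let $\Omega$ be any set. Write the points of $\N^j\times\Omega$ as $x=(x_1,\ldots,x_j,\omega)$, and let $e_1,\ldots,e_j$ be the unit vectors in the first $j$ coordinates.

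\begin{thm}\label{thm-site}
Let $j\geq16$, $\varepsilon>0$ and $t=\varepsilon j$. Let $U$ and $B$ be finite subsets of $\N^j\times\Omega$, with $U$ nonempty, such that
\begin{itemize}
\item[{\rm(i)}] if $x\in U$, $1\leq i<j$ and $x_i\geq1$, then $x-e_i+e_{i+1}\in U\cup B$;
\item[{\rm(ii)}] $|B|\leq\varepsilon|U|$;
\item[{\rm(iii)}] at most $2\varepsilon|U|$ points of $U$ have $x_1=0$.
\end{itemize}
If $(X_1,\ldots,X_j,Y)$ is uniformly distributed on $U$, then
\begin{equation}\label{eq-site}
H(X_j\mid Y)\geq h(t)-52\,\frac{(1+t)^2}{t}\cdot\frac{\log j}{j^{1/4}}.
\end{equation}
\end{thm}

To prove this, we sort the points into overlapping classes, so that within a class the points of $U$ and those of $B$ have nearly the same densities of nonzero coordinates. Put
\[
K=\lfloor j^{1/4}\rfloor,\qquad L=K^2,\qquad w=\left\lfloor\frac{j-2}{K}\right\rfloor.
\]
Then $K\geq2$ and $w\geq K^3-1$, so that
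\begin{equation}\label{eq-par}
\frac Lw\leq\frac2K,\qquad 1\leq j-(Kw+1)\leq K\leq w.
\end{equation}
Let $W_0=\{1\}$. For $1\leq k\leq K$, let
\[
W_k=\{(k-1)w+2,\ldots,kw+1\},\qquad D_k(x)=\#\{i\in W_k\colon x_i\geq1\}.
\]
For $f=(f_1,\ldots,f_K)\in\mathbb Z^K$, define the class
\[
C_f=\{x\in\N^j\times\Omega\colon f_k-L<D_k(x)\leq f_k\text{ for }1\leq k\leq K\}.
\]
Call $x$ an \emph{interior} point of $C_f$ if $f_k-L+1<D_k(x)<f_k$ for all $k$. Every point lies in exactly $L^K$ classes, and it is interior to $(L-2)^K\geq(1-2/K)L^K$ of them.

Set $U_f=U\cap C_f$ and $B_f=B\cap C_f$. From now on, $f$ ranges over the vectors for which $U_f$ is nonempty. A point of $U_f$ is called \emph{regular} if it is interior to $C_f$ and has $x_1\geq1$. Let $\gamma_f$ be the proportion of points of $U_f$ that are not regular, and let
\[
\pi_f=\frac{|U_f|}{L^K|U|},\qquad t_f=j\,\frac{|B_f|}{|U_f|}.
\]
Counting the pairs $(x,f)$ with $x\in C_f$ and using (ii) and (iii), we obtain
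\begin{equation}\label{eq-avg}
\sum_f\pi_f=1,\qquad\sum_f\pi_ft_f\leq t,\qquad\sum_f\pi_f\gamma_f\leq\frac2K+2\varepsilon.
\end{equation}

For $1\leq i\leq l\leq j$ and a point $x$ with $x_i\geq1$, put
\[
\theta_{i,l}(x)=x-e_i+e_l.
\]
The map $\theta_{i,l}$ is injective and does not change $\omega$. The first lemma bounds the number of points that it carries out of $U_f$.

\begin{lem}\label{lem-inj}
Let $1\leq i<l\leq j$. The number of regular points $x\in U_f$ with $x_i\geq1$ and $\theta_{i,l}(x)\notin U_f$ is at most the number of pairs $(y,s)$ with $y\in B_f$, $i<s\leq l$ and $y_s\geq1$.
\end{lem}

\begin{proof}
Let $x$ be such a point. Moving one unit changes each $D_k$ by at most $1$. Since $x$ is interior, all the points
\[
x=\theta_{i,i}(x),\quad\theta_{i,i+1}(x),\quad\ldots,\quad\theta_{i,l}(x)
\]
belong to $C_f$. The first of them lies in $U$ and the last does not. Let $s$ be the least index with $y=\theta_{i,s}(x)\notin U$. The point $\theta_{i,s-1}(x)$ lies in $U$, and its $(s-1)$-th coordinate is positive, so (i) gives $y\in B$. Thus $y\in B_f$ and $y_s\geq1$. The map $x\mapsto(y,s)$ is injective because $x=y-e_s+e_i$.
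\end{proof}

For example, take $i=2$ and $l=5$, and suppose that $x$ begins with $(3,1,0,2,0)$. The next three points begin with
\[
(3,0,1,2,0),\qquad(3,0,0,3,0),\qquad(3,0,0,2,1).
\]
If the second of these is the first one outside $U$, then it is $y$, and $s=4$.

We first use Lemma \ref{lem-inj} to show that the density of nonzero coordinates cannot decay faster than exponentially.

\begin{lem}\label{lem-density}
Every $x\in U_f$ satisfies
\[
\frac{D_K(x)}{w}\geq e^{-t_f}-\frac{t_f+4}{K}-\gamma_f.
\]
\end{lem}

\begin{proof}
Put $\delta=w|B_f|/|U_f|$, so that $\delta K\leq t_f$. Let $d_0=1$, and let $d_k=\min\{f_k/w,1\}$ for $1\leq k\leq K$. By \eqref{eq-par},
\begin{equation}\label{eq-dk}
d_k-\frac2K\leq\frac{D_k(x)}{w}\leq d_k\qquad(x\in C_f,\ 1\leq k\leq K).
\end{equation}
Let $o_i$ be the proportion of points of $U_f$ with $x_i\geq1$, and let $o_i'$ be the proportion of points of $U_f$ that are regular and have $x_i\geq1$.

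Let $0\leq b<K$, $i\in W_b$ and $l\in W_K$. By \eqref{eq-dk}, a point $y\in B_f$ has at most $w(d_b+\cdots+d_K)$ nonzero coordinates $y_s$ with $i<s\leq l$. The injection $\theta_{i,l}$ produces points whose $l$-th coordinate is positive. Hence Lemma \ref{lem-inj} yields
\[
o_l\geq o_i'-\delta(d_b+\cdots+d_K).
\]
The average of $o_l$ over $W_K$ is at most $d_K$. The average of $o_i'$ over $W_b$ is at least $d_b-2/K-\gamma_f$. For $b\geq1$ this follows from \eqref{eq-dk}, and for $b=0$ it follows from $o_1'=1-\gamma_f$. Therefore
\begin{equation}\label{eq-decay}
d_K\geq d_b-\delta(d_b+\cdots+d_K)-\frac2K-\gamma_f.
\end{equation}

We claim that
\begin{equation}\label{eq-dK}
d_K\geq e^{-\delta K}-\delta-\frac2K-\gamma_f.
\end{equation}
Let $b$ be the largest index with $d_b\geq e^{-\delta b}$. It exists because $d_0=1$.

\noindent Case 1: $b=K$. Then \eqref{eq-dK} is immediate.

\noindent Case 2: $b<K$. Since $d_b\leq1$ and $d_k<e^{-\delta k}$ for $k>b$, we have
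\[
\delta(d_b+\cdots+d_K)\leq\delta+\delta\sum_{k=b+1}^Ke^{-\delta k}\leq\delta+e^{-\delta b}-e^{-\delta K}.
\]
Inserting this in \eqref{eq-decay} gives \eqref{eq-dK}.

The lemma follows from \eqref{eq-dk}, \eqref{eq-dK} and $\delta\leq t_f/K$.
\end{proof}

Next we move a unit from the block $W_K$ to the coordinate $j$. Let $\nu_f(m,\omega)$ be the proportion of points of $U_f$ with $x_j=m$ and last coordinate $\omega$. Write $z_+=\max\{z,0\}$.

\begin{lem}\label{lem-ratio}
With $\rho_f=(3t_f+4)/K+2\gamma_f$, we have
\[
\sum_{m,\omega}\bigl(e^{-t_f}\nu_f(m,\omega)-\nu_f(m+1,\omega)\bigr)_+\leq\rho_f.
\]
\end{lem}

\begin{proof}
Consider the pairs $(x,i)$ with $x\in U_f$, $i\in W_K$ and $x_i\geq1$. Call such a pair \emph{lost} if $\theta_{i,j}(x)\notin U_f$. Let $E(m,\omega)$ be the number of lost pairs in which $x$ has $x_j=m$ and last coordinate $\omega$. Each map $\theta_{i,j}$ with $i\in W_K$ is injective, raises $x_j$ by one and preserves $\omega$. Averaging over $i\in W_K$ and applying Lemma \ref{lem-density}, we find that
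\[
\nu_f(m+1,\omega)\geq\left(e^{-t_f}-\frac{t_f+4}{K}-\gamma_f\right)\nu_f(m,\omega)-\frac{E(m,\omega)}{w|U_f|}.
\]
By \eqref{eq-par}, $j-i\leq2w$ for $i\in W_K$. So Lemma \ref{lem-inj} shows that each $i$ occurs in at most $\gamma_f|U_f|+2w|B_f|$ lost pairs. Consequently,
\[
\sum_{m,\omega}\frac{E(m,\omega)}{w|U_f|}\leq\gamma_f+\frac{2t_f}{K}.
\]
The last two inequalities imply the assertion.
\end{proof}

A distribution that nearly satisfies $\nu(m+1)\geq e^{-s}\nu(m)$ has entropy at least about $h(s)$. We prove this by comparing cumulative sums.

\begin{lem}\label{lem-entropy}
Let $\nu$ be a finitely supported probability distribution on $\N$, let $s>0$, and let $\rho=\sum_{m\geq0}(e^{-s}\nu(m)-\nu(m+1))_+$. For every $\Lambda>0$,
\[
H(\nu)\geq h(s)-(1+s)e^{-\Lambda}-\frac{(1+\Lambda)\rho}{1-e^{-s}}.
\]
\end{lem}

\begin{proof}
Put $q=e^{-s}$ and $\beta=\rho/(1-q)$. As $\nu$ has finite support, $\beta>0$. Let $\sigma(m)=\nu(m)-q\nu(m-1)$, where $\nu(-1)=0$. Then $\sum_m\sigma(m)=1-q$, so $\sum_m\sigma(m)_+=1-q+\rho$. Since $\nu(m)=\sum_{i\leq m}\sigma(i)q^{m-i}$, every set $T$ of $k$ nonnegative integers satisfies
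\[
\nu(T)\leq\sum_i\sigma(i)_+\,(1+q+\cdots+q^{k-1})=(1+\beta)(1-q^k).
\]
Define $g_0,g_1,\ldots$ by
\[
g_0+\cdots+g_{k-1}=G_k:=\min\{1,(1+\beta)(1-q^k)\}\qquad(k\geq1).
\]
Then $g$ is a nonincreasing, finitely supported probability vector with $g_i\leq(1+\beta)(1-q)q^i$, and the bound on $\nu(T)$ says that $g$ majorizes $\nu$. Entropy is Schur-concave, see \cite[Chapter 3]{MO}. Hence
\[
H(\nu)\geq H(g)\geq-\log(1-q)-\log(1+\beta)+s\sum_{i\geq0}ig_i.
\]
Let $M=\lfloor\Lambda/s\rfloor$. Since $1-G_k\geq\max\{0,q^k-\beta\}$,
\[
s\sum_{i\geq0}ig_i=s\sum_{k\geq1}(1-G_k)\geq s\sum_{k=1}^M(q^k-\beta)\geq\frac{sq}{1-q}-\frac{s\,e^{-\Lambda}}{1-q}-\Lambda\beta.
\]
It remains to use $s/(1-q)\leq1+s$ and $\log(1+\beta)\leq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-site}]
Choose a point uniformly from $U$, and then choose uniformly one of the $L^K$ classes containing it. The class $C_f$ is chosen with probability $\pi_f$, and given this choice the point is uniform on $U_f$. Therefore
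\begin{equation}\label{eq-mix}
H(X_j\mid Y)\geq\sum_f\pi_fH_f,
\end{equation}
where $H_f$ is the value of $H(X_j\mid Y)$ for the uniform distribution on $U_f$.

Let $s_f=\max\{t_f,t/e\}$. Lemma \ref{lem-ratio} remains true with $e^{-s_f}$ in place of $e^{-t_f}$. Apply Lemma \ref{lem-entropy}, with $s=s_f$ and $\Lambda=\log K$, to the conditional distribution of $x_j$ on $U_f$ given $\omega$, and average over $\omega$. Since $1/(1-e^{-s_f})\leq1+e/t\leq3(1+t)/t$, this gives
\begin{equation}\label{eq-Hf}
H_f\geq h(s_f)-\frac{1+s_f}{K}-\frac{3(1+t)(1+\log K)}{t}\,\rho_f.
\end{equation}

We next show that
\begin{equation}\label{eq-tangent}
h(s_f)\geq h(t)+h'(t)(t_f-t).
\end{equation}
The function
\[
-sh'(s)=\left(\frac{s/2}{\sinh(s/2)}\right)^2
\]
is positive and decreasing. In particular, $h$ is decreasing and convex, which proves \eqref{eq-tangent} when $t_f\geq t/e$. When $t_f<t/e$, we have
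\[
h(s_f)-h(t)=\int_{t/e}^t\bigl(-sh'(s)\bigr)\frac{ds}{s}\geq-th'(t)\geq h'(t)(t_f-t).
\]

By \eqref{eq-avg}, \eqref{eq-tangent} and $\varepsilon=t/j\leq t/K$,
\[
\sum_f\pi_fh(s_f)\geq h(t),\qquad\sum_f\pi_fs_f\leq2t,\qquad\sum_f\pi_f\rho_f\leq\frac{8(1+t)}{K}.
\]
Together with \eqref{eq-mix} and \eqref{eq-Hf}, these bounds yield
\[
H(X_j\mid Y)\geq h(t)-\frac{1+2t}{K}-\frac{24(1+t)^2(1+\log K)}{tK}
\geq h(t)-\frac{26(1+t)^2(1+\log K)}{tK}.
\]
For $j\geq16$ we have $K\geq j^{1/4}/2$ and $1+\log K\leq\log j$, and \eqref{eq-site} follows.
\end{proof}

To apply Theorem \ref{thm-site} to a family of partitions, we discard the parts equal to $1$.

\begin{proof}[Proof of Theorem \ref{main-1}]
By enlarging $C_0$, we may assume that $\varepsilon$ is small. Let $m_i(\lambda)$ be the multiplicity of $i$ in $\lambda$. The map
\[
\lambda\mapsto(m_2(\lambda),m_3(\lambda),\ldots)
\]
is injective on $\cP(n)$ and on $\cP(n+1)$. Let $U$ and $V$ be the images of $A$ and $\nabla A$. Appending a part $1$ shows that $U\subseteq V$. Put $B=V\setminus U$. Then $|U|=|A|$ and $|B|=|\nabla A|-|A|\leq\varepsilon|U|$.

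Fix $j\geq16$, and take $x_i=m_{i+1}$ for $1\leq i\leq j$ and $\omega=(m_{j+2},m_{j+3},\ldots)$. We have just checked condition (ii) of Theorem \ref{thm-site}. Condition (i) holds because enlarging a part by one takes $A$ into $\nabla A$.

To check (iii), suppose first that $\lambda\in A$ has no part $1$. Adding a cell to its first row gives a partition of $n+1$ with no part $1$, whose image must lie in $B$. So there are at most $|B|$ such $\lambda$. In each of the other members of $A$, replace one part $1$ by a part $2$. This gives at least $|U|-|B|$ distinct points of $V$ with $m_2\geq1$, and at least $|U|-2|B|$ of them lie in $U$. Thus (iii) holds.

Now let $\lambda$ be uniform on $A$. Put $\ell=\log(1/\varepsilon)$, and let $J$ be the set of integers $j$ with $\varepsilon^{-4/5}\leq j\leq\ell/\varepsilon$. The chain rule and Theorem \ref{thm-site} give
\begin{align}
\log|A|&=\sum_{j\geq1}H(m_{j+1}\mid m_{j+2},m_{j+3},\ldots)\nonumber\\
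&\geq\sum_{j\in J}h(\varepsilon j)-O\Biggl(\ell\sum_{j\in J}\Bigl(\frac{1}{\varepsilon j^{5/4}}+\varepsilon j^{3/4}\Bigr)\Biggr).\label{eq-chain}
\end{align}
The sum in the error term is $O(\varepsilon^{-4/5}+\varepsilon^{-3/4}\ell^{7/4})=O(\varepsilon^{-4/5})$. The function $h$ is decreasing, with $h(t)=O(\log(1/t))$ for $t\leq1/2$ and $h(t)=O(te^{-t})$ for $t\geq1$. Hence, by \eqref{eq-int},
\[
\sum_{j\in J}h(\varepsilon j)\geq\frac1\varepsilon\int_{\varepsilon^{1/5}+\varepsilon}^{\ell}h(t)\,dt=\frac{\pi^2}{3\varepsilon}-O(\varepsilon^{-4/5}\ell).
\]
All implied constants are absolute, so \eqref{eq-chain} gives \eqref{eq-main-1}.
\end{proof}

\section{Proof of Theorem \ref{main-2}}

The lower bound in \eqref{eq-main-2} will come from Theorem \ref{main-1}, so the main task of this section is to bound the shadow of a lexicographic segment. We begin by observing that its excess is monotone.

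\begin{lem}\label{lem-mono}
For fixed $n$, the number $|\nabla\cL(n,a)|-a$ is nondecreasing in $a$.
\end{lem}

\begin{proof}
Let $\lambda$ be the smallest member of $\cL(n,a+1)$, and let $\mu$ be obtained from $\lambda$ by appending a part $1$. Removing a cell from $\mu$ gives either $\lambda$ or a lexicographically smaller partition. So $\mu$ belongs to $\nabla\cL(n,a+1)$ but not to $\nabla\cL(n,a)$.
\end{proof}

For $k\geq1$, let $u_k(n)$ be the number of partitions of $n$ with largest part at least $k$. These partitions form a lexicographic segment. We need the limit law of Erd\H os and Lehner \cite{EL}. It holds uniformly in $k$ because the limiting distribution function is continuous.

\begin{thm}[Erd\H os and Lehner]\label{thm-EL}
Let $z(n,k)=ck/\sqrt n-\log(\sqrt n/c)$. As $n\to\infty$, uniformly in $k\geq1$,
\[
\frac{u_k(n)}{p(n)}=1-\exp\bigl(-e^{-z(n,k)}\bigr)+o(1).
\]
\end{thm}

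Let $S(m)=p(0)+p(1)+\cdots+p(m)$. Summation of \eqref{eq-HR} gives
\begin{equation}\label{eq-S}
S(m)\sim\frac{\sqrt m}{c}\,p(m),\qquad\log S(m)\sim2c\sqrt m.
\end{equation}
Deleting the largest part shows that
\begin{equation}\label{eq-uS}
u_k(n)\leq S(n-k)\qquad(1\leq k\leq n).
\end{equation}

\begin{lem}\label{lem-growth}
As $m=n-k\to\infty$, uniformly in $k\geq1$,
\[
u_k(n+1)-u_k(n)\leq\frac{c+o(1)}{\sqrt m}\,u_k(n).
\]
\end{lem}

\begin{proof}
Fix $y>0$ and let $r=\lfloor y\sqrt m\rfloor$. We first show that, along any sequence of pairs $(n,k)$ with $m\to\infty$,
\begin{equation}\label{eq-ratio}
\limsup\frac{u_k(n+r)}{u_k(n)}\leq e^{cy}.
\end{equation}
Passing to a subsequence, we may suppose that $z(n,k)$ has a limit $z\in[-\infty,\infty]$.

\noindent Case 1: $z<\infty$. Then $k=O(\sqrt n\log n)$, so $m\sim n$ and $z(n+r,k)-z(n,k)\to0$. By Theorem \ref{thm-EL}, the quotients $u_k(n)/p(n)$ and $u_k(n+r)/p(n+r)$ have the same positive limit. By \eqref{eq-HR}, $p(n+r)/p(n)\to e^{cy}$, and \eqref{eq-ratio} follows.

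\noindent Case 2: $z=\infty$. A partition of $i\leq m$ with all parts less than $k$ becomes a partition counted by $u_k(n)$ when the part $n-i$ is placed in front of it. Hence
\[
u_k(n)\geq S(m)-\sum_{i=1}^mu_k(i).
\]
For $m/2\leq i\leq m$ we have $z(i,k)\geq z(n,k)\to\infty$, so $u_k(i)=o(p(i))$ uniformly in this range by Theorem \ref{thm-EL}. The terms with $i<m/2$ contribute $o(S(m))$. Thus $u_k(n)\geq(1-o(1))S(m)$. On the other hand, \eqref{eq-uS}, \eqref{eq-S} and \eqref{eq-HR} give $u_k(n+r)\leq S(m+r)\sim e^{cy}S(m)$. This proves \eqref{eq-ratio}.

For $N\geq2$, the difference $u_k(N)-u_k(N-1)$ counts the partitions of $N$ with largest part at least $k$ and with no part $1$. It is nondecreasing in $N$, as one sees by adding a cell to the first row. Therefore \eqref{eq-ratio} implies
\[
u_k(n+1)-u_k(n)\leq\frac{u_k(n+r)-u_k(n)}{r}\leq\frac{e^{cy}-1+o(1)}{y\sqrt m}\,u_k(n).
\]
Letting $y\to0$ gives the lemma.
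\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Fix $0<\eta<1$ and put $\varepsilon=(1-\eta)\pi^2/(3\log a)$. For large $a$, the right side of \eqref{eq-main-1} exceeds $\log a$. So Theorem \ref{main-1} gives $\sh(n,a)>(1+\varepsilon)a$ for all $n$ with $p(n)\geq a$. This is the required lower bound.

For the upper bound, choose $k$ with $u_{k+1}(n)<a\leq u_k(n)$, and let $m=n-k$. By \eqref{eq-uS}, $a\leq S(m)$. Thus $m\to\infty$, and
\begin{equation}\label{eq-loga}
\log a\leq(2c+o(1))\sqrt m.
\end{equation}
Put $E=u_k(n+1)-u_k(n)$. Adding a cell does not decrease the largest part, so the segment of size $u_k(n)$ has excess at most $E$. By Lemma \ref{lem-mono},
\[
|\nabla\cL(n,a)|-a\leq E.
\]

We next compare $a$ with $u_k(n)$. Adding a cell to the first row maps the partitions counted by $u_k(n)$ injectively to partitions of $n+1$ with largest part greater than $k$. Appending a part $1$ maps the partitions of $n$ with largest part equal to $k$ injectively to partitions of $n+1$ with largest part equal to $k$. Hence $u_k(n)-u_{k+1}(n)\leq E$. Lemma \ref{lem-growth} shows that $E=o(u_k(n))$, and so $a\sim u_k(n)$. Using Lemma \ref{lem-growth} again, together with \eqref{eq-loga}, we obtain
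\[
|\nabla\cL(n,a)|-a\leq\frac{c+o(1)}{\sqrt m}\,a\leq(2c^2+o(1))\frac{a}{\log a}.
\]
Since $2c^2=\pi^2/3$, both assertions follow.
\end{proof}

\section{Proofs of Theorem \ref{main-3} and Corollary \ref{cor-1}}

Theorem \ref{thm-site} involves only one chain of coordinates, all the others being absorbed in $\omega$. We can therefore apply it to each element of $Q$ separately. Throughout this section,
\[
\kappa=C\,\Gamma(\alpha+1)\zeta(\alpha+1),
\]
so that the right side of \eqref{eq-main-3} is $(\alpha+1)\kappa\,\varepsilon^{-\alpha}$.

\begin{proof}[Proof of Theorem \ref{main-3}]
We begin with the lower bound. Let $U$ be a finite nonempty set of $Q$-partitions with $|\partial U|\leq\varepsilon|U|$. Let $X_v$ be the multiplicity of $v$ in a uniformly random member of $U$.

Given $v$ of rank $j\geq16$, choose a saturated chain $\hat0<v_1<\cdots<v_j=v$. Take the multiplicities of $v_1,\ldots,v_j$ as the coordinates $x_1,\ldots,x_j$, let $\omega$ be the list of all other multiplicities, and put $B=\partial U$. Conditions (i) and (ii) of Theorem \ref{thm-site} hold by definition. If a member of $U$ does not contain $v_1$, adjoin copies of $v_1$ to it until it first leaves $U$. This defines an injection into $\partial U$, so (iii) holds too. Hence the entropy of $X_v$, given the multiplicities of all elements outside the chain, is at least the right side of \eqref{eq-site}.

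Fix $0<\eta<1$. List the elements $v$ with $\eta\leq\varepsilon\rk v\leq1/\eta$ in order of nonincreasing rank. Every element preceding $v$ in this list lies outside the chain chosen for $v$. On this range of ranks, the error term in \eqref{eq-site} tends to zero uniformly as $\varepsilon\to0$. The chain rule therefore gives
\[
\log|U|\geq\sum_{\eta\leq\varepsilon\rk v\leq1/\eta}\bigl(h(\varepsilon\rk v)-o(1)\bigr)
=\varepsilon^{-\alpha}\left(C\alpha\int_\eta^{1/\eta}t^{\alpha-1}h(t)\,dt+o(1)\right),
\]
where the equality follows from the hypothesis on $Q$ by partial summation. The $o(1)$ terms do not depend on $U$. Letting $\eta\to0$ and using \eqref{eq-int}, we get
\[
\liminf_{\varepsilon\to0}\varepsilon^\alpha\log F_Q(\varepsilon)\geq(\alpha+1)\kappa.
\]

For the upper bound, let $N(u)$ be the number of $v\in Q$ with $1\leq\rk v\leq u$. The generating function of $Q$-partitions by weight, evaluated at $e^{-\tau}$, is $Z(\tau)=\prod_{v\neq\hat0}(1-e^{-\tau\rk v})^{-1}$. By dominated convergence,
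\begin{equation}\label{eq-Z}
\log Z(\tau)=\int_0^\infty\frac{N(u/\tau)}{e^u-1}\,du\sim\kappa\tau^{-\alpha}\qquad(\tau\to0).
\end{equation}
Let $b_m$ be the number of $Q$-partitions of weight at most $m$. Then
\begin{equation}\label{eq-bm}
b_me^{-\sigma m}\leq Z(\sigma)\qquad(\sigma>0).
\end{equation}
Put $\tau=\log(1+\varepsilon)$. By \eqref{eq-bm} with $\sigma=\tau/2$, the sequence $b_me^{-\tau m}$ tends to zero. Choose $m$ at which it attains its maximum $M$. Then $b_{m+1}\leq(1+\varepsilon)b_m$. Every step raises the weight by one, so $F_Q(\varepsilon)\leq b_m$.

It remains to estimate $\log b_m=\log M+\tau m$. For $0<\eta<1$,
\[
Z((1+\eta)\tau)\leq\sum_{i\geq0}b_ie^{-(1+\eta)\tau i}\leq\frac{M}{1-e^{-\eta\tau}}.
\]
Since $\eta$ is arbitrary and $M\leq Z(\tau)$, it follows from \eqref{eq-Z} that $\log M\sim\kappa\tau^{-\alpha}$. Next, \eqref{eq-bm} with $\sigma=(1-\eta)\tau$ reads $Me^{\eta\tau m}\leq Z((1-\eta)\tau)$, whence
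\[
\tau m\leq\left(\frac{(1-\eta)^{-\alpha}-1}{\eta}\,\kappa+o(1)\right)\tau^{-\alpha}.
\]
Letting $\eta\to0$, we find $\tau m\leq(\alpha\kappa+o(1))\tau^{-\alpha}$. As $\tau\sim\varepsilon$, we conclude that $\log F_Q(\varepsilon)\leq((\alpha+1)\kappa+o(1))\varepsilon^{-\alpha}$.
\end{proof}

Finally, we specialize to $Q=\N$.

\begin{proof}[Proof of Corollary \ref{cor-1}]
Let $U$ be a set of $a$ partitions. Its outside neighbors include all members of $\partial U$. Fix $0<\eta<1$ and put $\varepsilon=(1-\eta)\pi^2/(3\log a)$. By Theorem \ref{main-3} with $C=\alpha=1$, we have $F_{\N}(\varepsilon)>a$ for large $a$. Hence $|\partial U|>\varepsilon a$, which is the lower bound.

For the upper bound, choose $m$ with $S(m-1)<a\leq S(m)$. Let $U$ consist of all partitions of size less than $m$ together with the segment $\cL=\cL(m,a-S(m-1))$. When $a=S(m)$, this is the ball of radius $m$ about the empty partition. The outside neighbors of $U$ are the members of $\cP(m)\setminus\cL$ and of $\nabla\cL$. By Lemma \ref{lem-mono}, their number is
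\[
p(m)+|\nabla\cL|-|\cL|\leq p(m+1).
\]
By \eqref{eq-HR} and \eqref{eq-S}, we have $a\sim S(m)$, $p(m+1)\sim ca/\sqrt m$ and $\log a\sim2c\sqrt m$. Therefore $p(m+1)\sim\pi^2a/(3\log a)$.
\end{proof}

\end{document}
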